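\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\large\bf A multiplier proof of global subelliptic estimates\\
for Kramers-Fokker-Planck operators with degenerate potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben Said proved a global subelliptic estimate with logarithmic loss for Kramers-Fokker-Planck operators whose potential belongs to a class of degenerate polynomials. We give a short, self-contained proof by integration by parts against explicit multipliers. It applies to every smooth potential whose derivatives of order at most three satisfy two pointwise inequalities.
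\end{abstract}

\noindent\textbf{MSC-2020:} 35Q84, 35H20, 35P05, 47A10
\tableofcontents

\section{Introduction and main results}

A real potential $V\in C^\infty(\R^d)$ defines the Kramers-Fokker-Planck operator
\begin{equation}
K_V=X_V+O_p,\qquad X_V=p\cdot\partial_q-\nabla V(q)\cdot\partial_p,\qquad O_p=\tfrac12(D_p^2+p^2),
\end{equation}
where $(q,p)\in\R^{2d}$ and $D=-i\partial$. Bounding weights and fractional derivatives of $u$ by $K_Vu$ is the usual way to show that the resolvent of $K_V$ is compact. Helffer and Nier \cite{HeNi} conjectured that compactness holds exactly when it holds for the Witten Laplacian $-\Delta+|\nabla V|^2-\Delta V$, for which the sign of $V$ matters.

The estimates of H\'erau-Nier \cite{HerNi}, Helffer-Nier \cite{HeNi} and Li \cite{Li} concern potentials whose Hessian is dominated by a power of the gradient, a condition which ignores this sign. Criteria that distinguish $V$ from $-V$ were found by Li \cite{Li2}, with small exponents in the weights. Ben Said, Nier and Viola \cite{BNV} treated polynomials of degree at most two, with precise control of the constants. From their work, Ben Said deduced estimates with only a logarithmic loss, first for a class of polynomials of higher degree \cite{Ben} and then for homogeneous potentials \cite{Ben2}. Our purpose is to give a simpler proof of the main theorem of \cite{Ben}.

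\medskip
\noindent\textbf{Notations.}
The norm and scalar product of $L^2(\R^{2d})$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For vectors, matrices and tensors, $|\cdot|$ is the Euclidean norm and $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$. We write $\Tr_{+,V}(q)$ for the sum of the positive eigenvalues of $\Hess V(q)$, and $\Tr_{-,V}(q)$ for the sum of the absolute values of the negative ones. We set
\[
L(s)=\frac{s+1}{\log(s+1)},\qquad s\ge\tfrac12 .
\]
When $V$ is a polynomial of degree $r>2$ and $\kappa>0$, let
\begin{gather*}
R_V^{\ge3}(q)=\sum_{3\le|\alpha|\le r}|\partial^\alpha V(q)|^{1/|\alpha|},\\
\Sigma(\kappa)=\Big\{q\in\R^d:\ |\nabla V(q)|^{4/3}\ge\kappa\big(|\Hess V(q)|+R_V^{\ge3}(q)^4+1\big)\Big\}.
\end{gather*}

We quote one result, which serves to identify the domain. By \cite[Proposition 5.5]{HeNi}, for real $V\in C^\infty(\R^d)$ the closure of $K_V$ on $C_0^\infty(\R^{2d})$ is maximal accretive, and its domain is $D(K_V)=\{u\in L^2:K_Vu\in L^2\}$.

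The hypothesis of \cite{Ben} is the following.

\begin{assumption}\label{A1}
$V$ is a real polynomial of degree $r>2$, and there are $\kappa_0,C_1>1$ such that, for each $\kappa\ge\kappa_0$,
\begin{equation}\label{A1a}
\Tr_{+,V}(q)\le C_1\Tr_{-,V}(q)\quad\text{whenever } q\notin\Sigma(\kappa)\text{ and }|q|\ge C_1,
\end{equation}
and, if the complement of $\Sigma(\kappa)$ is unbounded,
\begin{equation}\label{A1b}
R_V^{\ge3}(q)^4/|\Hess V(q)|\longrightarrow0\quad\text{as }|q|\to\infty,\ q\notin\Sigma(\kappa).
\end{equation}
\end{assumption}

We shall only need a consequence of it (see Lemma~\ref{lem:imp}), in which $\nabla^3V$ is the tensor of third derivatives.

\begin{assumption}\label{A2}
$V\in C^\infty(\R^d)$ is real, and there is $C_0>0$ such that, on $\R^d$,
\begin{align}
|\Hess V|&\le C_0\big(1+\Tr_{-,V}+|\nabla V|^{4/3}\big),\label{A2a}\\
|\nabla^3V|&\le C_0\big(1+|\nabla V|+|\Hess V|^{3/4}\big).\label{A2b}
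\end{align}
\end{assumption}

\begin{thm}\label{thm}
Suppose that $V$ satisfies Assumption~\ref{A1} or, more generally, Assumption~\ref{A2}. There is $C_V>1$ such that, for all $u\in D(K_V)$,
\begin{multline}\label{main}
\|L(O_p)u\|^2+\|L(\jb{\nabla V(q)}^{2/3})u\|^2+\|L(\jb{\Hess V(q)}^{1/2})u\|^2\\
+\|L(\jb{D_q}^{2/3})u\|^2\le C_V\|K_Vu\|^2 .
\end{multline}
Under Assumption~\ref{A2}, $C_V$ depends only on $d$ and $C_0$.
\end{thm}

Under Assumption~\ref{A1} this is \cite[Theorem 1.1]{Ben}. The statement there carries an additional remainder $\|u\|^2$, which makes no difference since $\|u\|\le2\|K_Vu\|$.

\begin{cor}\label{cor}
If $V$ satisfies Assumption~\ref{A2} and $|\nabla V|+|\Hess V|\to\infty$ at infinity, then $K_V$ has a compact resolvent. Both conditions follow from Assumption~\ref{A1}.
\end{cor}

\begin{proof}
Since $L(s)\ge cs^{1/2}$, the estimate \eqref{main} controls $O_p^{1/2}u$, $\jb{D_q}^{1/3}u$ and $\omega(q)u$ for a weight $\omega$ tending to infinity. By Rellich's criterion, $D(K_V)$ embeds compactly in $L^2$.

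Under Assumption~\ref{A1}, $R_V^{\ge3}$ has a positive lower bound, because some derivative of order $r$ is a nonzero constant. So \eqref{A1b} gives $|\Hess V|\to\infty$ outside $\Sigma(\kappa)$, while $|\nabla V|^{4/3}\ge\kappa$ on $\Sigma(\kappa)$. As $\kappa\ge\kappa_0$ is arbitrary, $|\nabla V|+|\Hess V|\to\infty$.
\end{proof}

\begin{rem}
The proof in \cite{Ben} localizes with a slowly varying metric and replaces $V$ by its quadratic Taylor polynomials. It then applies both main estimates of \cite{BNV}, which come from exact computations of the semigroup. The Tarski-Seidenberg theorem is used to absorb the errors, and interpolation and operator monotonicity to sum the pieces. None of these tools appears below. We work on balls of radius one and never approximate the potential.
\end{rem}

\begin{rem}
Several ingredients have earlier sources. In Proposition~\ref{prop:max}, the multiplier $\jb{\nabla V}^{-2/3}\nabla V\cdot p$ comes from Li \cite{Li}. Its counterpart on the Fourier side follows the commutator method of Bouchut \cite{Bou}; see also \cite{HePS}. The expansion of $\|K_Vu\|^2$ is used as in \cite{BNV}. In Proposition~\ref{prop:log}, taking the logarithm of a regularized unstable coordinate is a known device in the semiclassical study of hyperbolic trapping \cite{BFRZ,WZ}. Bounded multipliers built on $\nabla V\cdot p$ were applied to $K_V$ in \cite{Li2}, where the method is attributed to Lerner. Inequality \eqref{Lineq} is a form of the optimization used in \cite{Ben}. The main new points are the function \eqref{Phi}, which follows the negative eigenspaces of a varying Hessian, and the observation that localization at unit scale is enough.
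\end{rem}

\section{Preliminary results}

The proof combines two independent estimates, valid where $\nabla V$ and $\Hess V$ are of size at most $\lambda^2$. The first bounds $O_pu$, $\jb{\nabla V}^{2/3}u$ and $\jb{D_q}^{2/3}u$ up to a remainder $\lambda\|u\|$, and needs no sign condition. The second bounds this remainder by $\log\lambda\,\|K_Vu\|$.

The operator $X_V$ is skew-symmetric and $O_p\ge d/2$. Hence, for test functions $u$ and symmetric operators $A$,
\begin{gather}
\|pu\|^2+\|D_pu\|^2=2\re(K_Vu,u)\le2\|K_Vu\|\,\|u\|,\qquad \|u\|\le2\|K_Vu\|,\label{energy}\\
2\re(X_Vu,Au)=-([X_V,A]u,u).\label{comm}
\end{gather}

\begin{lem}\label{lem:imp}
Assumption~\ref{A1} implies Assumption~\ref{A2}.
\end{lem}

\begin{proof}
We have $|\nabla^3V|\le C(R_V^{\ge3})^3$. On $\Sigma(\kappa_0)$ this gives $|\nabla^3V|\le C|\nabla V|$, and there also $|\Hess V|\le|\nabla V|^{4/3}$. For large $q\notin\Sigma(\kappa_0)$, \eqref{A1b} gives $|\nabla^3V|\le C|\Hess V|^{3/4}$ and \eqref{A1a} gives $|\Hess V|\le(1+C_1)\Tr_{-,V}$. The remaining points form a bounded set.
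\end{proof}

From now on $V$ satisfies Assumption~\ref{A2}, and $C,c>0$ denote constants depending only on $d$ and $C_0$. Set
\[
m(q)=\big(16+|\nabla V(q)|^2+|\Hess V(q)|^2\big)^{1/4}\ge2 .
\]

\begin{lem}\label{lem:loc}
There are $M\ge1$, $\delta\in(0,1)$ and $\lambda_0\ge2$, depending only on $d$ and $C_0$, with the following property. Let $y\in\R^d$ and put
\[
\lambda=m(y),\qquad F(q)=\lambda^{-3/2}\nabla V(q),\qquad H(q)=\lambda^{-2}\Hess V(q).
\]
Then, for every $q$ in the ball $B(y,2)$:
\begin{enumerate}
\item[(i)] $|\nabla V(q)|+|\Hess V(q)|\le M\lambda^2$;
\item[(ii)] $|\partial_qH(q)|\le C\lambda^{-1/2}(1+|F(q)|)$;
\item[(iii)] if $\lambda\ge\lambda_0$ and $|F(q)|\le\delta$, then $H(q)$ has an eigenvalue in $[-M,-\delta]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{A2b}, $|\nabla^3V|\le Cm^2$, so $|\nabla(m^4)|\le Cm^4$. Thus $\log m$ is Lipschitz, and $c\lambda\le m\le C\lambda$ on $B(y,2)$. This proves (i), and (ii) follows from (i) and \eqref{A2b}. By \eqref{A2a},
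\[
\lambda^2\le Cm(q)^2\le C\big(1+\Tr_{-,V}(q)+|\nabla V(q)|^{4/3}\big).
\]
If $|F(q)|\le\delta$ and all eigenvalues of $H(q)$ exceed $-\delta$, we get $1\le C(\lambda^{-2}+d\delta+\delta^{4/3})$. This is impossible when $\delta$ is small and $\lambda$ is large. Finally, the eigenvalues are at least $-M$ by (i).
\end{proof}

Here is the first estimate. Its constants depend only on $d$.

\begin{prop}\label{prop:max}
Let $\lambda\ge1$, and let $W\in C_0^\infty(\R^d)$ be real with $|\Hess W|\le\lambda^2$. For all $u\in\mathcal S(\R^{2d})$,
\begin{equation}\label{max}
\|O_pu\|+\|\jb{\nabla W}^{2/3}u\|+\|\jb{D_q}^{2/3}u\|\le C\big(\|K_Wu\|+\lambda\|u\|\big).
\end{equation}
\end{prop}

\begin{proof}
Write $X=X_W$ and $K=K_W$. We treat simultaneously the two pairs
\[
(w,\zeta)=(p,\ \lambda^{-3/2}\nabla W)\qquad\text{and}\qquad(w,\zeta)=(D_p,\ \lambda^{-3/2}D_q).
\]
Within each pair all components are multiplication operators, either directly or after a Fourier transform. Let $f(\xi)$ be $\jb\xi^{2/3}$ or $\xi_j\jb\xi^{-2/3}$. For both pairs,
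\begin{equation}\label{rel}
[X,w]=-\lambda^{3/2}\zeta,\qquad [X,f(\zeta)]=\lambda^{1/2}\sum_kE_kw_k\quad\text{with }\|E_k\|_{L^2\to L^2}\le C .
\end{equation}
The first identity is immediate. For the first pair, the second is the chain rule, since $\nabla f$ is bounded. For the second pair, $[X,f(\zeta)]=-i\sum_k[\partial_kW,f(\lambda^{-3/2}D_q)]D_{p_k}$, and Lemma~\ref{lem:A1} applies.

For each pair, introduce the symmetric operators
\[
\Lambda=\lambda\jb\zeta^{2/3},\qquad G=\lambda^{1/2}\,(w\cdot\zeta)\,\jb\zeta^{-2/3},
\]
which preserve $\mathcal S(\R^{2d})$. Let $n=\|Ku\|+\lambda\|u\|$, so that $\lambda\|wu\|^2\le n^2$ by \eqref{energy}. Let $a$ be the largest of $n$ and the two norms $\|\Lambda u\|$, and let $b$ be the larger of the two norms $\|Gu\|$. We apply \eqref{comm} with $A=\Lambda$, $A=O_p$ and $A=G$ in turn.

First, $\Lambda$ acts only on $q$, so $G^2\le w^2\Lambda\le2O_p\Lambda$. With \eqref{rel} this gives
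\[
\|Gu\|^2\le2(O_pu,\Lambda u)=2\re(Ku,\Lambda u)+([X,\Lambda]u,u)\le2na+C\lambda^{3/2}\|wu\|\,\|u\| .
\]
The last term is at most $Cn^2$, hence
\begin{equation}\label{i1}
b^2\le Cna .
\end{equation}

Second, \eqref{rel} shows that $-[X,O_p]$ is the sum over the two pairs of $\lambda^{3/2}w\cdot\zeta=\Lambda G$. Expanding $\|Ku\|^2$, we obtain
\begin{equation}\label{i2}
\|Xu\|^2+\|O_pu\|^2=\|Ku\|^2-\sum_{\text{pairs}}(Gu,\Lambda u)\le n^2+2ab\le Cn^{1/2}a^{3/2}.
\end{equation}

Third, \eqref{rel} gives
\[
-[X,G]=\lambda^2|\zeta|^2\jb\zeta^{-2/3}-\lambda\sum_{j,k}w_jE_{jk}w_k,\qquad\|E_{jk}\|_{L^2\to L^2}\le C .
\]
The first term on the right is at least $\Lambda^2-\lambda^2$. Therefore
\[
\|\Lambda u\|^2\le\lambda^2\|u\|^2+C\lambda\|wu\|^2+2\re(Xu,Gu)\le Cn^2+2b\|Xu\| .
\]
Inserting \eqref{i1} and \eqref{i2}, we find $a^2\le Cn^{3/4}a^{5/4}$, that is, $a\le Cn$. Then $\|O_pu\|\le Cn$ by \eqref{i2}. Since $\lambda\ge1$, the two operators $\Lambda$ dominate $\jb{\nabla W}^{2/3}$ and $\jb{D_q}^{2/3}$ respectively, and \eqref{max} follows.
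\end{proof}

The second estimate is motivated by the model $V=-\lambda^2q^2/2$ in dimension one. There the coordinate $p+\lambda q$ grows like $e^{\lambda t}$ along the flow of $X_V$, so its logarithm increases at speed $\lambda$. This breaks down only near $p+\lambda q=0$, where $u$ cannot concentrate because $D_pu$ is controlled. In general we form such a coordinate on the negative eigenspaces of the Hessian.

\begin{prop}\label{prop:log}
Let $y\in\R^d$ and $\lambda=m(y)$. For all $u\in C_0^\infty(B(y,1)\times\R^d)$,
\begin{equation}\label{log}
\lambda\|u\|\le C\log\lambda\;\|K_Vu\| .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{energy} we may assume $\lambda\ge\lambda_0$. Write $X=X_V$ and $K=K_V$. All pointwise bounds below are on $B(y,1)\times\R^d$. With $F$ and $H$ as in Lemma~\ref{lem:loc}, put
\[
P=\lambda^{-1/2}p,\qquad N=1+|P|^2+|F|^2 .
\]
Differentiating, and using parts (i) and (ii) of that lemma, we have
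\begin{equation}\label{flow}
XP=-\lambda F,\qquad XF=\lambda HP,\qquad|XN|\le C\lambda|P|N,\qquad|XH|\le C|P|N^{1/2}.
\end{equation}

\smallskip
\noindent\emph{The multiplier.}
Fix a real $g\in C_0^\infty((-\infty,-\delta/2))$ equal to $1$ on $[-M,-\delta]$. Let $\tau(s)=\sqrt{\max(-s,0)}$ and $g_1=\tau g\in C_0^\infty(\R)$. Define
\begin{equation}\label{Phi}
Y=g_1(H)P-g(H)F,\qquad Z=\frac{\lambda Y}{N},\qquad\Phi=\log\jb Z-\frac{P\cdot F}{N}.
\end{equation}
These functions are $C^1$ by Lemma~\ref{lem:A2}. From $|Y|\le CN^{1/2}$ and $\partial_p=\lambda^{-1/2}\partial_P$ we get $|Z|\le C\lambda$ and $|\partial_pZ|\le C\lambda^{1/2}$. Consequently
\begin{equation}\label{size}
|\Phi|\le C\log\lambda,\qquad|\partial_p\Phi|\le C\lambda^{1/2}.
\end{equation}
Since $\tau(s)g_1(s)=-sg(s)$, \eqref{flow} and Lemma~\ref{lem:A2} give
\[
XY=-\lambda g_1(H)F-\lambda g(H)HP+O\big(|XH|N^{1/2}\big)=\lambda\tau(H)Y+O(|P|N),
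\]
and hence
\[
XZ=\lambda\tau(H)Z+O\big(\lambda|P|\jb Z\big).
\]
The vector $Z$ lies in the spectral subspace of $H$ for $(-\infty,-\delta/2)$, so $Z\cdot\tau(H)Z\ge c|Z|^2$. It follows that
\[
X\log\jb Z=\frac{Z\cdot XZ}{\jb Z^2}\ge c\lambda\frac{|Z|^2}{\jb Z^2}-C\lambda|P| .
\]
For the second term of $\Phi$, \eqref{flow} gives
\[
-X\Big(\frac{P\cdot F}N\Big)=\lambda\frac{|F|^2-P\cdot HP}{N}+\frac{P\cdot F}{N}\,\frac{XN}{N}\ge\lambda\frac{|F|^2}N-C\lambda|P| .
\]
Let $\Omega$ be the subset of $B(y,1)\times\R^d$ on which $|Z|\le1$, $|P|\le1$ and $|F|\le\delta$. Outside $\Omega$ we have $|Z|^2/\jb Z^2+|F|^2/N+|P|\ge\delta^2/3$. Adding the last two displays therefore yields
\begin{equation}\label{escape}
c\lambda\le X\Phi+C\lambda^{1/2}|p|+C\lambda\mathbf 1_\Omega .
\end{equation}

\smallskip
\noindent\emph{The set $\Omega$ is thin in $p$.}
Fix $q$ with $|F(q)|\le\delta$. By Lemma~\ref{lem:loc}(iii), $H(q)$ has a unit eigenvector $e$ with eigenvalue $-\nu^2\in[-M,-\delta]$, $\nu>0$. Then $e\cdot Y=\nu\,e\cdot P-e\cdot F$. On $\Omega$ we have $N\le3$, and so $|Y|\le3/\lambda$. Thus $(q,p)\in\Omega$ confines $e\cdot p$ to an interval of length $C\lambda^{-1/2}$ which depends only on $q$.

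On each line parallel to $e$, use the inequality $\sup|v|^2\le2\|v\|_{L^2(\R)}\|v'\|_{L^2(\R)}$. Integrating over the other components of $p$ and then over $q$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{thin}
\lambda\int_\Omega|u|^2\le C\lambda^{1/2}\|D_pu\|\,\|u\| .
\end{equation}

\smallskip
\noindent\emph{Integration by parts.}
By \eqref{comm} and $X=K-O_p$,
\[
\int(X\Phi)|u|^2=-2\re(Ku,\Phi u)+\int\Phi\big(|pu|^2+|\partial_pu|^2\big)+\re\int\bar u\,\partial_p\Phi\cdot\partial_pu .
\]
Multiply \eqref{escape} by $|u|^2$ and integrate. Using \eqref{size}, \eqref{thin} and \eqref{energy}, we arrive at
\[
c\lambda\|u\|^2\le C\log\lambda\,\|Ku\|\,\|u\|+C\lambda^{1/2}\big(\|pu\|+\|D_pu\|\big)\|u\| .
\]
By \eqref{energy} again, the last term is at most $\frac c2\lambda\|u\|^2+C\|Ku\|\,\|u\|$. This proves \eqref{log}.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

\begin{proof}
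By Lemma~\ref{lem:imp} it suffices to work under Assumption~\ref{A2}. Let $A$ be any of the four self-adjoint operators
\[
O_p,\qquad\jb{\nabla V(q)}^{2/3},\qquad\jb{\Hess V(q)}^{1/2},\qquad\jb{D_q}^{2/3}.
\]
Each is bounded below by $1/2$. We must show that $\|L(A)u\|\le C\|K_Vu\|$.

\smallskip
\noindent\textbf{Step 1: the estimate on a unit ball.}
Let $y\in\R^d$, $\lambda=m(y)$ and $v\in C_0^\infty(B(y,1)\times\R^d)$. Fix a real $\theta\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and set
\[
W(q)=\theta(q-y)\big(V(q)-V(y)\big).
\]
Then $\nabla W=\nabla V$ on $B(y,1)$, and $|\Hess W|\le(C\lambda)^2$ by Lemma~\ref{lem:loc}(i). Proposition~\ref{prop:max}, with $C\lambda$ in place of $\lambda$, gives $\|Av\|\le C(\|K_Vv\|+\lambda\|v\|)$ for three of the four operators. For $A=\jb{\Hess V}^{1/2}$ the same bound follows from Lemma~\ref{lem:loc}(i). By Proposition~\ref{prop:log},
\begin{equation}\label{step1}
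\|Av\|+\lambda\|v\|\le C\log\lambda\;\|K_Vv\| .
\end{equation}

\smallskip
\noindent\textbf{Step 2: removing the parameter.}
For $s\ge1/2$ and $\lambda\ge2$,
\begin{equation}\label{Lineq}
L(s)\le C\,\frac{s+\lambda}{\log\lambda}.
\end{equation}
Indeed, $L(s)\le2(s+1)/\log\lambda$ if $s+1\ge\lambda^{1/2}$, and $L(s)\le\lambda^{1/2}/\log(3/2)$ otherwise. By the spectral theorem, \eqref{step1} and \eqref{Lineq} give
\begin{equation}\label{step2}
\|L(A)v\|\le C\|K_Vv\|,
\end{equation}
with a constant independent of $y$.

\smallskip
\noindent\textbf{Step 3: averaging over the balls.}
Fix $\chi\in C_0^\infty(B(0,1))$ with $\chi\ge0$ and $\int\chi^2=1$. For $u\in C_0^\infty(\R^{2d})$, let $u_y=\chi(q-y)u$. Since $K_Vu_y=\chi(q-y)K_Vu+p\cdot\nabla\chi(q-y)\,u$, \eqref{step2} and \eqref{energy} imply
\begin{equation}\label{step3}
\int\|L(A)u_y\|^2\,dy\le C\big(\|K_Vu\|^2+\|pu\|^2\big)\le C\|K_Vu\|^2 .
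\end{equation}
The first three choices of $A$ commute with functions of $q$. For them the left side of \eqref{step3} equals $\|L(A)u\|^2$.

For the last choice, put $\ell(\xi)=L(\jb\xi^{2/3})$, and let a hat denote the unitary Fourier transform in $q$. Then
\[
\hat u_y(\xi,p)=(2\pi)^{-d/2}\int e^{-iy\cdot\eta}\,\hat\chi(\eta)\,\hat u(\xi-\eta,p)\,d\eta ,
\]
and Plancherel's formula in $y$ gives
\[
\int\|\ell(D_q)u_y\|^2\,dy=\iiint\ell(\xi+\eta)^2\,|\hat\chi(\eta)|^2\,|\hat u(\xi,p)|^2\,d\eta\,d\xi\,dp\ge c\,\|\ell(D_q)u\|^2 .
\]
The last inequality holds because $\ell(\xi+\eta)\ge c\,\ell(\xi)$ for $|\eta|\le1$, and $\hat\chi(0)>0$.

This proves \eqref{main} on $C_0^\infty(\R^{2d})$. That space is a core for $K_V$ and each $L(A)$ is closed, so \eqref{main} holds on $D(K_V)$.
\end{proof}

\section{Applications}

We check Assumption~\ref{A2} directly on examples considered in \cite{Ben}.

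\medskip
\noindent\textbf{Example 1.}
Let $V$ be smooth, and homogeneous of degree $r\in(2,6]$ for $|q|\ge1$. Suppose that $\Tr_{-,V}>0$ at every point of the unit sphere where $\nabla V=0$. By compactness and homogeneity, for $|q|\ge1$,
\[
\Tr_{-,V}+|\nabla V|^{4/3}\ge c_V|q|^{r-2},\qquad|\Hess V|\le C_V|q|^{r-2},\qquad|\nabla^3V|\le C_V|q|^{r-3}.
\]
This gives \eqref{A2a}. It also gives \eqref{A2b}, because $r-3\le\frac34(r-2)$. So Theorem~\ref{thm} and Corollary~\ref{cor} apply.

In dimension two this covers $-q_1^2q_2^2$, and $-q_1^2(q_1^2+q_2^2)^n$ for $n=1,2$: at their critical points on the unit circle, $\Delta V=-2$. The case $n=2$ does not satisfy Assumption~\ref{A1}. Homogeneous potentials of every degree $r>2$ are treated in \cite{Ben2} by means of \cite{BNV}; we do not recover that result for $r>6$.

\medskip
\noindent\textbf{Example 2.}
Let $V=(q_1^2-q_2)^2+\epsilon q_2^2$ with $\epsilon\ne0,-1$, and put $s=q_1^2-q_2$. Then
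\[
\partial_1V=4q_1s,\qquad\partial_2V=2\epsilon q_1^2-2(1+\epsilon)s .
\]
Multiplying the second identity by $q_1$ gives $|q_1|^3\le C_\epsilon(1+|q_1|)|\nabla V|$. Hence $q_1^2\le C_\epsilon\jb{\nabla V}$, and then $|s|\le C_\epsilon\jb{\nabla V}$. The second and third derivatives of $V$ are $O(1+q_1^2+|s|)$. So Assumption~\ref{A2} holds and $|\nabla V|\to\infty$, and again both results apply.

\appendix
\section{Two elementary lemmas}

Both facts are standard. We include the proofs for completeness.

\begin{lem}\label{lem:A1}
Let $f\in C^\infty(\R^d)$ satisfy $|\partial^\alpha f(\xi)|\le C_\alpha\jb\xi^{2/3-|\alpha|}$ for all $\alpha$. For $\varphi\in C_0^\infty(\R^d)$ and $t>0$,
\[
\big\|[\varphi,f(tD)]\big\|_{L^2\to L^2}\le C_f\,t\,\|\nabla\varphi\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
Write $f=\sum_{j\ge0}f_j$ using a smooth dyadic partition of unity. The functions $2^{-2j/3}f_j(2^j\,\cdot)$ form a bounded subset of $\mathcal S(\R^d)$. Hence the convolution kernel $k_j$ of $f_j(D)$ satisfies $\int|x|\,|k_j(x)|\,dx\le C_f2^{-j/3}$. The commutator $[\varphi,f_j(tD)]$ has kernel $(\varphi(x)-\varphi(x'))\,t^{-d}k_j((x-x')/t)$. By Young's inequality its norm is at most $C_f2^{-j/3}t\|\nabla\varphi\|_{L^\infty}$. Now sum over $j$.
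\end{proof}

\begin{lem}\label{lem:A2}
Let $g\in C_0^\infty(\R)$, and let $H(q)$ be a $C^1$ family of real symmetric matrices. Then $g(H(q))$ is $C^1$, and $|\partial_kg(H)|\le C_g|\partial_kH|$.
\end{lem}

\begin{proof}
We have $g(H)=(2\pi)^{-1/2}\int\hat g(t)e^{itH}dt$. Duhamel's formula
\[
\partial_ke^{itH}=it\int_0^1e^{istH}(\partial_kH)\,e^{i(1-s)tH}\,ds
\]
gives $|\partial_ke^{itH}|\le|t|\,|\partial_kH|$, and $t\hat g(t)$ is integrable.
\end{proof}

\end{document}
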